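# THE ARGUMENT PRINCIPLE AND REPRESENTING MEASURES ON FINITE RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT  Globevnik showed that a continuous function $\Phi$ on the boundary of a finite Riemann surface $M$ has a holomorphic extension exactly when no zero-free function $f\Phi+g$, with $f,g\in A(M)$, has negative winding number. We give a short elementary proof. The Hahn–Banach theorem turns the hypothesis into one probability measure for each point of $M$, and the extension is obtained by integrating $\Phi$ against these measures.

## 1. Introduction and the main result

Throughout, $M$ is a finite Riemann surface. By this we mean a relatively compact domain in a Riemann surface, bordered by a nonempty finite collection of disjoint real analytic simple closed curves. Their union $bM$ is oriented as the boundary of $M$. We write $A(M)$ for the functions that are continuous on $\overline M=M\cup bM$ and holomorphic on $M$. For a continuous zero-free function $\Psi$ on $bM$, the winding number $W(\Psi)$ is the total change of its argument along $bM$, divided by $2\pi$.

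Our purpose is to simplify the proof of the following theorem of Globevnik [Gl3].

**THEOREM 1.1** *A function $\Phi\in C(bM)$ is the restriction of a member of $A(M)$ if and only if*
$$
W(f\Phi+g)\ge 0\quad\text{whenever } f,g\in A(M)\text{ and } f\Phi+g \text{ has no zero on } bM. \tag{1.1}
$$

On the disc [Gl1], [K] and on finitely connected plane domains [Gl2] one may take $f\equiv1$. On a general $M$, the weaker theorem that allows polynomials of every degree in $\Phi$ follows from the maximality of $A(M)$ [Gl1], [Ro]. For Theorem 1.1 itself the only proof we know of is the one in [Gl3]. It starts from a nonextendible $\Phi$ and constructs $f$ and $g$ case by case. One construction uses harmonic functions with prescribed conjugate periods and a perturbation estimate. A second is needed when a holomorphic multiple of $\Phi$ extends. There the boundary zeros of the multiplier are divided out by a Fourier series argument, and the interior poles are then treated separately.

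We construct the extension instead. Its values are averages of $\Phi$, so it is bounded from the outset, and every singularity that it might have is removable. This makes the cases, the prescribed periods, the estimate and the division at the boundary all unnecessary.

Three devices are kept from [Gl3]. The first is to divide a function of positive real part by a function with one zero, an idea that [Gl1] traces to Cohen [C]. The second is to remove periods by a holomorphic multiplier. The third is to use the harmonicity of the product of a holomorphic function and a harmonic one. Applying the Hahn–Banach theorem to the functions $f\Phi+g$ is in the spirit of Rudin's converse to the maximum principle on the disc [Ru, Chapter 12]; see also [ACLR, Section 2]. In those results the interior values are given in advance, whereas here (1.1) produces them.

The necessity of (1.1) is the argument principle, so only sufficiency has to be proved.

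## 2. Preliminaries

Deleting a point outside $\overline M$ from the ambient surface gives a connected noncompact surface $U\supset\overline M$. By the Weierstrass theorem, every divisor on a noncompact Riemann surface is the divisor of a meromorphic function [F, Theorem 26.5]. So for each $a\in M$ there is a holomorphic function $p_a$ on $U$ that vanishes simply at $a$ and nowhere else. In particular $W(p_a)=1$.

Each point of $bM$ is the centre of a coordinate disc in which $M$ is the upper half and $bM$ is the real diameter. Schwarz reflection is always performed in such discs. We shall use Lindelöf's form of the maximum principle:

(L) *A bounded harmonic function on $M$ that tends to $0$ at all but finitely many points of $bM$ is identically $0$.*

Indeed, odd reflection near an exceptional point gives a bounded harmonic function on a punctured disc. Its singularity is removable, so the limit is $0$ at that point too, and the ordinary maximum principle applies.

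For $u\in C(bM)$, let $\mathcal H(u)\in C(\overline M)$ be the solution of the Dirichlet problem with data $u$. Let $D$ be the closure in $C(bM)$ of the space $\{F+\overline G: F,G\in A(M)\}$. The next fact is classical (see [W]), and we include its proof.

**Proposition 2.1** *The space $C(bM)/D$ is finite dimensional.*

**Proof.** Let $S$ be the space of real analytic complex functions on $bM$. It is dense in $C(bM)$, since on each curve it contains the trigonometric polynomials in an analytic parameter.

Near a point of $bM$, a function $u\in S$ is the restriction of a holomorphic function $\tilde u$. Reflecting $\mathcal H(u)-\tilde u$ shows that $\mathcal H(u)$ continues harmonically across $bM$. Thus the holomorphic differential $\partial\mathcal H(u)$ continues holomorphically across $bM$.

The first homology group of $M$ is finitely generated, so those $u$ for which this differential has no periods form a subspace $S_0$ of finite codimension in $S$. For $u\in S_0$ the differential has a primitive $F\in A(M)$, and $\mathcal H(u)-F$ is antiholomorphic on $M$. Hence $S_0\subset D$. The image of $S$ in the Banach space $C(bM)/D$ is therefore finite dimensional as well as dense, so it is the whole space. ∎

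## 3. A bounded candidate for the extension

**Proposition 3.1** *If $\Phi\in C(bM)$ satisfies (1.1), then there is a bounded function $\varphi\colon M\to\mathbb C$ such that*
$$
\mathcal H(f\Phi)=f\varphi\ \text{ on } M\quad\text{whenever } f\in A(M)\text{ and } f\Phi\in D. \tag{3.1}
$$

**Proof.** Fix $a\in M$ and consider the complex linear space
$$
E_a=\{f\Phi+g:\ f,g\in A(M),\ f(a)=g(a)=0\}\subset C(bM).
$$
No member of $E_a$ has strictly positive real part on $bM$. Such a member would have winding number $0$, which would give
$$
W\Bigl(\frac f{p_a}\,\Phi+\frac g{p_a}\Bigr)=-1 .
$$
This contradicts (1.1), because $f/p_a$ and $g/p_a$ belong to $A(M)$.

So, among the real continuous functions on $bM$, the subspace $\operatorname{Re}E_a$ misses the open convex set of strictly positive functions. By the Hahn–Banach theorem, some continuous linear functional vanishes on the subspace and is positive on that set. By the Riesz representation theorem it is a multiple of a probability measure $\mu_a$ on $bM$. Since $iE_a=E_a$, this measure annihilates $E_a$. Choose one such measure for each $a$ and put
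$$
\varphi(a)=\int\Phi\,d\mu_a .
$$
Then $|\varphi|\le\max_{bM}|\Phi|$ on $M$.

For $f\in A(M)$, both $f-f(a)$ and $(f-f(a))\Phi$ lie in $E_a$. Therefore
$$
\int f\,d\mu_a=f(a),\qquad \int f\Phi\,d\mu_a=f(a)\varphi(a). \tag{3.2}
$$
As $\mu_a$ is real, the first identity gives $\int u\,d\mu_a=\mathcal H(u)(a)$ for $u=F+\overline G$ with $F,G\in A(M)$. Both sides are continuous in the supremum norm, so this holds for all $u\in D$. Taking $u=f\Phi$ and using the second identity in (3.2), we obtain (3.1). ∎

## 4. Completion of the proof of Theorem 1.1

Assume (1.1) and let $\varphi$ be given by Proposition 3.1. The holomorphic functions on $U$ form an infinite dimensional space, since the powers of any $p_a$ are linearly independent. By Proposition 2.1, the kernel of the linear map $f\mapsto f\Phi+D$ on this space contains two linearly independent functions $f_1,f_2$. Let $Z$ be the finite set of zeros of $f_1$ in $\overline M$, and put
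$$
u_1=\mathcal H(f_1\Phi),\qquad u_2=\mathcal H(f_2\Phi),\qquad q=f_2/f_1 .
$$

By (3.1), on $M\setminus Z$ we have $\varphi=u_1/f_1$ and $u_2=qu_1$. Since $u_1,u_2$ are harmonic and $q$ is holomorphic there, in any local coordinate
$$
0=\frac{\partial^2(qu_1)}{\partial z\,\partial\bar z}=q'\,\frac{\partial u_1}{\partial\bar z}.
$$
The meromorphic function $q$ is nonconstant on the connected surface $U$, so the zeros of $q'$ are isolated. Hence $u_1$, and with it $\varphi$, is holomorphic on $M\setminus Z$. Being bounded, $\varphi$ becomes holomorphic on $M$ once it is suitably redefined on $Z\cap M$.

At each $\zeta\in bM\setminus Z$ the function $\varphi=u_1/f_1$ tends to $\Phi(\zeta)$. So (L) applies to $\varphi-\mathcal H(\Phi)$ and gives $\mathcal H(\Phi)=\varphi$ on $M$. Thus $\mathcal H(\Phi)$ belongs to $A(M)$, and it is the required extension. ∎

## 5. A remark

The functions $f_1,f_2$ can be chosen before the measures, and (3.1) is needed only for them. We may therefore replace $E_a$ by the space of functions $(h-h(a))\Phi+g$, where $h$ lies in the span of $f_1,f_2$ and $g\in A(M)$ vanishes at $a$. Condition (1.1) is then used only for the multipliers $f=(h-h(a))/p_a$.

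On the unit disc $D=C(bM)$, and the choice $f_1=1$, $f_2=z$, $p_a=z-a$ makes these multipliers constant. So on the disc the same proof gives the known sharper theorem with $f\equiv1$. It does not decide the question, raised in [Gl3], whether $f\equiv1$ suffices on every finite Riemann surface.
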